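# A short proof that VC classes have proper sample compression schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernikov recently proved that every binary concept class of VC dimension $d$, on an arbitrary domain, has a proper sample compression scheme of size $2^{O(d)}$. His proof uses Matoušek's fractional Helly theorem, a new polynomial $(p,q)$-theorem, and the infinite $(p,q)$-theorem of Jung and Pálvölgyi. We give a short proof of the same bound that uses none of these. They are replaced by one union bound, which shows that a few sample points can encode a large integer. Finite and infinite domains are handled by the same argument.

## 1. Introduction

Let $\varnothing\ne\mathcal C\subseteq\{0,1\}^X$. A *sample* is a finite set of examples $(x,e)\in X\times\{0,1\}$. It is *realizable* if some $c\in\mathcal C$ is consistent with it, meaning that $c(x)=e$ for each of its examples.

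A *labeled sample compression scheme* consists of two maps. The compression map sends each realizable sample to a subsample of at most $k$ examples, together with a tag from a finite set $I$. The reconstruction map turns a subsample and a tag into a function $X\to\{0,1\}$, which must be consistent with the whole original sample. The *total size* is $k+\log_2|I|$. The scheme is *proper* if every value of the reconstruction map lies in $\mathcal C$.

**Theorem 1** (Chernikov [Ch, Theorem 1.2]). *There is an absolute constant $K$ such that, for every integer $d\ge0$ and every set $X$, every nonempty class $\mathcal C\subseteq\{0,1\}^X$ of VC dimension at most $d$ has a proper labeled sample compression scheme of total size at most $2^{Kd}$.*

### Previous results

Sample compression was introduced by Littlestone and Warmuth [LW]. For schemes that need not be proper, Moran and Yehudayoff [MY] proved the bound $2^{O(d)}$, and Cai et al. [C+] recently improved it to $O(d^2\log^2d)$. Proper schemes were known for special classes, such as finite maximum classes [FW] and finite extremal classes [MW].

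Theorem 1 answered a question of Ben-David, Hrubeš, Moran, Shpilka and Yehudayoff (see [Ch, §1]). The only previous proof we know of is that of [Ch], which gives total size $O(d^64^d)$. It has three parts.

1. A polynomial $(p,q)$-theorem is derived from a quantitative form of Matoušek's fractional Helly theorem [Ma]. It yields a *correction lemma*: given a hypothesis consistent with the sample, a few sample points specify either a consistent concept or a point where the hypothesis differs from the target concept.
2. A *dimension descent* shows that boundedly many such points suffice.
3. For infinite $X$, both steps are carried out again in an elementary extension. The correction lemma acquires a new case, which uses the infinite $(p,q)$-theorem of Jung and Pálvölgyi [JP].

### What is new

We prove Theorem 1, with the same bound $O(d^64^d)$, without any fractional Helly or $(p,q)$-theorem and without a separate argument for infinite domains.

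In [Ch], the $(p,q)$-theorems supply a long list of concepts of which only a *bounded number* err at each point, so that a sample point can serve as an index into the list. We need only lists in which a *small fraction* err at each point, and these come directly from the minimax theorem. If a sample refutes every concept of such a list, then its points show many different error patterns on the list. Lemma 3 says that a few points, chosen among many with different patterns, can encode any integer of polynomial size. This gives a correction lemma (Lemma 5) for all domains at once.

The descent (Lemma 6) is Chernikov's, as are the ideas of specifying points outside the sample and of adding limit points to the domain. We prove it in full, in a shorter form that needs no partial labelings and no tree of candidates. No result of [Ch] is assumed.

### Standard tools

A family $\mathcal F$ of sets *shatters* $S$ if every subset of $S$ is a *trace* $E\cap S$ with $E\in\mathcal F$. Its *VC dimension* is the largest size of a shattered set. Finitely many sets cut the ground set into *cells*, the nonempty classes of points lying in exactly the same sets. The *dual VC dimension* of $\mathcal F$ is the largest $t$ such that some $t$ members make $2^t$ cells. Equivalently, it is the VC dimension of the dual family, whose members are the sets $\{E\in\mathcal F:x\in E\}$.

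Besides Tychonoff's theorem, we use four classical facts.

- **(F1) Minimax** [vN]. Let $Y$ be a finite nonempty set, $\mathcal F$ a finite nonempty family of sets, and $\theta\in\mathbb R$. Either some distribution on $Y$ gives every member of $\mathcal F$ mass at least $\theta$, or under some distribution on $\mathcal F$ every point of $Y$ is covered with probability at most $\theta$.
- **(F2) Approximation** ([VC, T, LLS]; see [MY, Theorem 2.1]). There is an absolute integer $C\ge 1$ with the following property. Let $\mu$ be a distribution on a finite set, let $\mathcal F$ have VC dimension at most $v$, where $v\ge1$, and let $0<\varepsilon<1$. Then there is a nonempty list of at most $Cv/\varepsilon^2$ points of that set such that, for every $E\in\mathcal F$, the proportion of the list lying in $E$ is within $\varepsilon$ of $\mu(E)$.
- **(F3) Sauer–Shelah** [Sa, Sh]. A family of VC dimension at most $v$ has at most $(t+1)^v$ traces on $t$ points. Dually, if its dual VC dimension is at most $v^*$, any $t$ members make at most $(t+1)^{v^*}$ cells.
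- **(F4) Assouad** [A]. A family of VC dimension at most $d$ has dual VC dimension less than $2^{d+1}$.

Lists may contain repetitions, and $\mathbb N=\{1,2,\dots\}$.

## 2. Reformulation

We replace each concept by the set of examples it gets wrong. The task is then to describe one of these sets that misses the sample.

Given a set $\Omega$, a *message* is a finite string whose symbols are points of $\Omega$, the bits $0$ and $1$, and left and right brackets. We use messages to write nested lists of points and bits. A message or list is *over* $B\subseteq\Omega$ if all points occurring in it belong to $B$.

**Theorem 2.** *Let $d\ge1$, and let $\mathcal C$ be a nonempty family of clopen subsets of a compact Hausdorff space $\Omega$, of VC dimension at most $d$. There is a map $\mathrm{Dec}$ from messages to $\mathcal C$ with the following property. If a finite set $B\subseteq\Omega$ is disjoint from some $a\in\mathcal C$, then $B$ is disjoint from $\mathrm{Dec}(M)$ for some message $M$ over $B$ of length at most $k=O(d^54^d)$.*

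For finite domains all topological words may be ignored.

**Proof of Theorem 1 from Theorem 2.** If $d=0$, the class has one member and size $0$ suffices. Let $d\ge1$. The *error vector* of an example $(x,e)$ is $(c(x)\oplus e)_{c\in\mathcal C}\in\{0,1\}^{\mathcal C}$, where $\oplus$ is addition modulo $2$. Let $\Omega$ be the closure of the set of error vectors in the product topology. It is compact and Hausdorff. Identify each concept $c$ with the clopen set $\{\omega\in\Omega:\omega_c=1\}$.

These sets have VC dimension at most $d$. Indeed, suppose that $2^t$ of them shatter $\omega_1,\dots,\omega_t$. For each $i$, choose an example $(x_i,e_i)$ whose error vector agrees with $\omega_i$ in these $2^t$ coordinates. Then the same concepts shatter $x_1,\dots,x_t$, so $t\le d$.

Given a realizable sample, let $B$ be the set of its error vectors. A concept is consistent with the sample exactly when it is disjoint from $B$. Take $M$ from Theorem 2, and for each point occurring in $M$ retain one example of the sample with that error vector. Number the retained examples using a fixed linear order on $X\times\{0,1\}$. The tag is $M$ with each point replaced by the number of its example, padded with blanks to length $k$.

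The reconstruction map recovers $M$ and returns $\mathrm{Dec}(M)$. On malformed inputs it returns a fixed concept. The scheme is proper, and its total size is at most $k+k\log_2(k+5)=O(d^64^d)$. ∎

From now on, $d$, $\Omega$ and $\mathcal C$ are as in Theorem 2. We still call the members of $\mathcal C$ concepts.

## 3. A few points encode a large integer

The following lemma involves no VC theory.

**Lemma 3.** *Let $p\in\mathbb N$ and $q=3p+5$. There is a map $g:(\{0,1\}^{\mathbb N})^q\to\mathbb N$ such that, for every $n\ge2$ and every set $A\subseteq\{0,1\}^{\mathbb N}$ with at least $n$ distinct prefixes of length $n^p$,*
$$g(A^q)\supseteq\{1,\dots,n^p\}.$$

Two arguments of $g$ will indicate a prefix length, and a random function is applied to the prefixes of the others. The random choice is the usual existence argument for Ramsey colorings and dispersers, going back to Erdős [E]. Using the first position where two strings differ is familiar from the Erdős–Hajnal stepping-up lemma; see [BIW] for its use in dispersers.

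**Proof.** Put $s=3p+3$. For each $t\in\mathbb N$ choose a random map $g_t:(\{0,1\}^t)^s\to\mathbb N$. All values are independent, and each equals $i$ with probability $\frac1{i(i+1)}$. We claim that with positive probability
$$
i\in g_t(P^s)\quad\text{whenever } n\ge2,\quad 1\le i,t\le n^p,\quad P\subseteq\{0,1\}^t,\quad |P|=n. \tag{1}
$$
Fix $n$ and put $N=n^p\ge2$. There are at most $N^22^{Nn}\le4^{Nn}$ triples $(i,t,P)$. Since $|P^s|=N^3n^3$, each triple fails with probability at most
$$
\Bigl(1-\frac1{2N^2}\Bigr)^{N^3n^3}\le e^{-Nn^3/2}\le e^{-2Nn}.
$$
As $(4/e^2)^N<1/2$, the total failure probability is at most $\sum_{n\ge2}2^{-n}<1$. Fix maps $g_t$ satisfying (1).

Write $x|_t$ for the prefix of $x$ of length $t$. Define
$$
g(x,x',x_1,\dots,x_s)=g_t(x_1|_t,\dots,x_s|_t),
$$
where $t$ is the first position at which $x$ and $x'$ differ. If $x=x'$, let the value be $1$.

Given $A$, choose $n$ of its members with distinct prefixes of length $n^p$. Let $t$ be the least length at which their prefixes are distinct, so $1\le t\le n^p$. By minimality, two of them first differ at position $t$. Use these two as $x,x'$, and apply (1) to the set $P$ of the $n$ prefixes of length $t$. ∎

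## 4. A consistent concept or a counterexample

We first record the approximate minimax principle of Moran and Yehudayoff [MY, §2] in the form we need. Put $\alpha=9C$.

**Lemma 4.** *Let $\mathcal F$ be a nonempty family of clopen subsets of $\Omega$, with VC dimension at most $v$ and dual VC dimension at most $v^*$, where $v,v^*\in\mathbb N$. For every closed $H\subseteq\Omega$ and every $n\in\mathbb N$, there is either*

- *(a) a list of at most $\alpha vn^2$ points of $H$ that meets every member of $\mathcal F$; or*
- *(b) a list $E_1,\dots,E_u\in\mathcal F$, with $1\le u\le\alpha v^*n^2$, such that each point of $H$ lies in $E_i$ for fewer than $u/n$ indices $i$.*

**Proof.** If $H$ is empty, (b) holds with $u=1$. Suppose that $H$ is nonempty and (a) fails. For each $E\in\mathcal F$, the tuples in the compact space $H^{\alpha vn^2}$ that meet $E$ form a closed set, and these closed sets have empty intersection. So (a) already fails for a finite nonempty subfamily $\mathcal F_0$. Let $Y\subseteq H$ consist of one point from each cell of $\mathcal F_0$ that meets $H$.

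Apply (F1) to $Y$ and $\mathcal F_0$ with $\theta=\frac1{2n}$, and put $\varepsilon=\frac1{3n}$. In the first case of (F1), fact (F2) would give (a) for $\mathcal F_0$, since $\theta-\varepsilon>0$. So the second case holds. Applying (F2) to the dual family gives (b), since $\theta+\varepsilon<\frac1n$ and every point of $H$ shares a cell with a point of $Y$. ∎

The next lemma takes the place of the correction lemma [Ch, Lemma 3.2] and of its extension to infinite domains. Think of $H$ as a set of examples guessed to be correct, and of a point of $a\cap H$ as a counterexample to that guess.

**Lemma 5.** *There is $q=O(d)$ such that, for every closed $H\subseteq\Omega$, there is a map*
$$f_H:(\Omega\sqcup\{0,1\})^q\to\mathcal C\sqcup H$$
*with the following property. For every finite $B\subseteq H$ and every $a\in\mathcal C$, there is a tuple $w$ over $B$ such that $f_H(w)$ is either a concept disjoint from $B$ or a point of $a\cap H$.*

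**Proof.** For each $n\in\mathbb N$, apply Lemma 4 to $\mathcal C$, $H$ and $n$, and fix the resulting list $L_n$ of points or of concepts. It is nonempty, and by (F4) its length is at most $\alpha2^{d+1}n^2$. Concatenate $L_1,L_2,\dots$ into one sequence $o_1,o_2,\dots$.

Put $p=d+7+\lceil\log_2\alpha\rceil$. For $n\ge2$ we have $\alpha2^{d+1}(n+1)^3\le n^p$, so $L_{n+1}$ lies within the first $n^p$ terms of the sequence.

The *pattern* of a point $x\in\Omega$ is the sequence $\hat x\in\{0,1\}^{\mathbb N}$ with $\hat x_i=1$ exactly when $o_i$ is a concept containing $x$. Give the two bits the patterns $\hat0=000\cdots$ and $\hat1=111\cdots$. With $q$ and $g$ from Lemma 3, define
$$
f_H(w_1,\dots,w_q)=o_{g(\hat w_1,\dots,\hat w_q)}.
$$

Given $B$, let $A$ be the set of patterns of the elements of $B\sqcup\{0,1\}$. Let $n$ be the largest integer such that $A$ has at least $n$ distinct prefixes of length $n^p$. It exists because $A$ is finite, and the two bits ensure that $n\ge2$. By Lemma 3, every term of $L_{n+1}$ equals $f_H(w)$ for some $w$ over $B$. It remains to find a suitable term of $L_{n+1}$.

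If $L_{n+1}$ is a list of points as in (a), one of them lies in $a\cap H$.

Otherwise it is a list of $u$ concepts as in (b). By the maximality of $n$, the set $A$ has at most $n$ prefixes of length $(n+1)^p$. So $B$ splits into at most $n$ classes, and points in the same class lie in the same terms of $L_{n+1}$. Since $B\subseteq H$, each class meets fewer than $u/(n+1)$ terms. Hence some term is disjoint from $B$. ∎

Fix such a map $f_H$ for every closed $H$. These maps depend on neither $B$ nor $a$.

## 5. The descent

This section follows the idea of [Ch, Lemmas 3.4, 3.6 and 3.9]. Put
$$v=16d^22^d,\qquad v^*=16d2^d.$$

**Disagreement sets.** Fix $a\in\mathcal C$. For $W\subseteq\mathcal C$ with $1\le|W|\le2^d$, let
$$E_W=\bigcup_{c\in W}(c\mathbin{\triangle}a)$$
be the clopen set of points at which some member of $W$ disagrees with $a$.

The family of all $E_W$ has VC dimension less than $v$ and dual VC dimension less than $v^*$. Indeed, the sets $c\mathbin{\triangle}a$ have VC dimension at most $d$. So by (F3) and (F4), the sets $E_W$ have at most $(v+1)^{d2^d}<2^v$ traces on any $v$ points, and any $v^*$ of them make at most $(2^dv^*+1)^{2^{d+1}}<2^{v^*}$ cells. The two inequalities hold because $v+1$ and $2^dv^*+1$ are less than $2^{8d}$.

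**Names.** For $\mathcal Z\subseteq\mathcal C$ and $x\in\Omega$, put $\mathcal Z_x=\{c\in\mathcal Z:x\in c\}$. For a list $\mathbf S=(S_1,\dots,S_u)$ of finite subsets of $\Omega$, put
$$
H(\mathcal Z,\mathbf S)=\{x\in\Omega:\ \mathcal Z_x\text{ shatters }S_i\text{ for at most }u/2\text{ indices }i\}.
$$
This set is closed. Indeed, if $\mathcal Z_x$ shatters $S_i$, then finitely many members of $\mathcal Z_x$ already do so, and their intersection is a neighborhood of $x$.

A *name* is an object of one of the following two kinds. Relative to a subclass $\mathcal Z$, it denotes a point or a concept.

- A point $x\in\Omega$. It denotes itself.
- A pair $(\mathbf S,w)$, where $\mathbf S$ is a list of at most $4\alpha v^*$ subsets of $\Omega$, each of size at most $d$, and $w\in(\Omega\sqcup\{0,1\})^q$. It denotes $f_{H(\mathcal Z,\mathbf S)}(w)$.

Each name can be written with $O(dv^*+q)=O(d^22^d)$ symbols. Call a point or concept *$(\mathcal Z,B)$-nameable* if, relative to $\mathcal Z$, it is denoted by a name over $B$. For nonempty $\mathcal Z$, let $\dim_B\mathcal Z$ be the largest size of a subset of $B$ shattered by $\mathcal Z$.

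**Lemma 6.** *Let $a\in\mathcal Z\subseteq\mathcal C$, and let $B\subseteq\Omega$ be finite and disjoint from $a$. At least one of the following holds.*

- *(i) Some $(\mathcal Z,B)$-nameable concept is disjoint from $B$.*
- *(ii) There is a set $F$ of at most $4\alpha v$ points, all $(\mathcal Z,B)$-nameable, such that $\mathcal Z'=\{c\in\mathcal Z:c\cap F=a\cap F\}$ satisfies $\dim_B\mathcal Z'<\dim_B\mathcal Z$.*

**Proof.** Let $Y$ be the set of $(\mathcal Z,B)$-nameable points. It contains $B$. It is finite, hence closed, because there are only finitely many names over $B$.

Put $r=\dim_B\mathcal Z$. Call $W\subseteq\mathcal Z$ a *cube* if $|W|=2^r$ and $W$ shatters some $r$-element subset of $B$. Cubes exist by the definition of $r$. Apply Lemma 4, with $n=2$, to the family $\{E_W:W\text{ a cube}\}$ and the closed set $Y$.

In case (a), a set $F\subseteq Y$ of at most $4\alpha v$ points meets $E_W$ for every cube $W$. Then $\mathcal Z'$ contains no cube, which gives (ii).

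In case (b), we get cubes $W_1,\dots,W_u$ with $1\le u\le4\alpha v^*$. Call an index $i$ *good for* $y$ if all members of $W_i$ agree with $a$ at $y$. For each $y\in Y$, more than $u/2$ indices are good. Choose an $r$-element set $S_i\subseteq B$ shattered by $W_i$, and put $\mathbf S=(S_1,\dots,S_u)$ and $H=H(\mathcal Z,\mathbf S)$. This set has two properties.

- *$B\subseteq H$.* Let $y\in B$, and let $i$ be good for $y$. Since $y\notin a$, the cube $W_i$ shatters $S_i$ using only concepts that omit $y$. In particular $y\notin S_i$. If $\mathcal Z_y$ also shattered $S_i$, then $\mathcal Z$ would shatter the $(r+1)$-element set $S_i\cup\{y\}\subseteq B$, which is impossible. So $\mathcal Z_y$ shatters $S_i$ for no good $i$, and $y\in H$.
- *$a\cap H\cap Y=\varnothing$.* Let $y\in a\cap Y$. For each $i$ that is good for $y$ we have $W_i\subseteq\mathcal Z_y$, so $\mathcal Z_y$ shatters $S_i$. Hence $y\notin H$.

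By the first property, Lemma 5 gives a tuple $w$ over $B$ such that $f_H(w)$ is a concept disjoint from $B$ or a point of $a\cap H$. This object has the name $(\mathbf S,w)$ over $B$. If it were a point, it would lie in $Y$, contradicting the second property. So (i) holds. ∎

**Proof of Theorem 2.** The decoder reads a message as a sequence of rounds followed by one final name. A *round* is a list of pairs, each consisting of a name and a bit.

The decoder starts with $\mathcal Z=\mathcal C$. In each round, it first finds the points denoted by the names relative to the current $\mathcal Z$. It then keeps only those members of $\mathcal Z$ that contain the points paired with $1$ and omit the points paired with $0$. After the last round, it returns the concept denoted by the final name relative to the current $\mathcal Z$. If the message is malformed, or a name denotes an object of the wrong type, it returns a fixed concept. This defines $\mathrm{Dec}$, with values in $\mathcal C$.

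Given $B$ and $a$, the encoder also starts with $\mathcal Z=\mathcal C$. While Lemma 6(i) fails, it takes $F$ and $\mathcal Z'$ from Lemma 6(ii). It writes a round containing, for each $y\in F$, a name for $y$ over $B$ and the bit recording whether $y\in a$. It then replaces $\mathcal Z$ by $\mathcal Z'$, exactly as the decoder will.

The concept $a$ stays in $\mathcal Z$ throughout, and each round lowers $\dim_B\mathcal Z\in\{0,\dots,d\}$. So after at most $d$ rounds Lemma 6(i) holds, and the encoder finishes with a name over $B$ for a concept disjoint from $B$. The decoder returns this concept.

The message is over $B$ and contains at most $4\alpha vd+1=O(d^32^d)$ names, each of length $O(d^22^d)$. Its length is therefore $O(d^54^d)$. ∎

This completes the proof of Theorem 1.
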